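\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{comment}[theorem]{Comment}

\title{\bf Gaussian limit for the numbers of frozen variables and rejected
clauses in the random satisfiable $2$-SAT process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the random satisfiable process, the clauses on $n$ Boolean variables are offered in random order, and a clause is rejected if it would make the formula unsatisfiable. In 2009, Krivelevich, Sudakov and Vilenchik raised the question of what the formula looks like beyond the satisfiability threshold. They showed that after $cn$ steps, with $c$ a large constant, all but $e^{-\Omega(c)}n$ variables are frozen. We treat clauses of length two, for every $c$ above the threshold $1$. We prove that the numbers of frozen variables and of rejected clauses are jointly asymptotically Gaussian, with mean vector $n\bigl(\theta,\,\theta(2c-c\theta-2)/4\bigr)$, where $1-\theta=e^{-c\theta}$, and with an explicit covariance matrix. As a process in $c$, the number of frozen variables has the same Gaussian limit as the order of the giant component of $G(n,c/n)$. It follows that the greedy algorithm for online random MAX $2$-SAT accepts about $(3c/4+1/2)n$ clauses for large $c$. The proof uses a supermartingale to show that no free literal has many consequences, and then couples the exploration of the frozen set with an array of independent variables, up to $o(n^{1/2})$ errors.
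\end{abstract}

\section{Introduction}

\subsection{Definitions and main results}

A {\it literal} is one of $n$ Boolean variables or its negation; $\bar x$ is the negation of the literal $x$. A {\it clause} is a disjunction $x\vee y$ of literals on two distinct variables, so there are $2n(n-1)$ clauses. The {\it random satisfiable process} goes through the clauses in a uniformly random order, starting from the empty formula. A clause is {\it accepted}, i.e.\ added to the formula, if the result is satisfiable, and is {\it rejected} otherwise. The {\it backbone} of a satisfiable formula is the set of literals that hold in all its solutions. Their variables are called {\it frozen}, and the other variables {\it free}. Let $N_m$ and $R_m$ be the numbers of frozen variables and of rejected clauses after $m$ steps.

We also use a continuous-time version. Each clause has an independent Poisson clock of rate $1/(2n)$, and is offered whenever its clock rings. Let $F_t$ be the formula of all clauses offered by time $t$. Let $B_t$ be the backbone of the clauses accepted by time $t$, and let $R(t)$ be the number of rejections by that time.

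For $c>1$, let $\theta=\theta(c)\in(0,1)$ solve $1-\theta=e^{-c\theta}$, and put
\begin{equation*}
d=d(c)=1-c(1-\theta),\qquad
\rho(c)=\frac14\int_1^c\theta(t)^2\,dt=\frac{\theta\,(2c-c\theta-2)}{4}.
\end{equation*}
Then $d>0$, and the vector $\boldsymbol\mu(c)=(\theta(c),\rho(c))$ has derivative $\boldsymbol\mu'(c)=\bigl(\theta(1-\theta)/d,\ \theta^2/4\bigr)$.

\begin{theorem}\label{main}
Suppose that $c_n\to c\in(1,\infty)$, and let
\begin{equation*}
\boldsymbol\Sigma(c)=\begin{pmatrix}
\dfrac{\theta(1-\theta)}{d^2}&\dfrac{(c-1)\theta(1-\theta)}{2d}\\[3mm]
\dfrac{(c-1)\theta(1-\theta)}{2d}&\dfrac{(c-1)\theta^2}{4}
\end{pmatrix}.
\end{equation*}

{\bf (i)} In continuous time,
\begin{equation*}
n^{-1/2}\bigl[(|B_{c_n}|,R(c_n))-n\boldsymbol\mu(c_n)\bigr]
\overset{d}{\implies}\mathcal N\bigl(\mathbf 0,\boldsymbol\Sigma(c)\bigr).
\end{equation*}

{\bf (ii)} For $m=c_nn$,
\begin{equation*}
n^{-1/2}\bigl[(N_m,R_m)-n\boldsymbol\mu(c_n)\bigr]
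\overset{d}{\implies}
\mathcal N\bigl(\mathbf 0,\ \boldsymbol\Sigma(c)-c\,\boldsymbol\mu'(c)^T\boldsymbol\mu'(c)\bigr).
\end{equation*}
\end{theorem}

The function $\theta$ is easy to guess. If the backbone were a fixed set of $bn$ literals, a variable would escape being forced by it up to time $t$ with probability $e^{-tb}$. So we expect the process to keep
\begin{equation}\label{gdef}
g_t(b):=b-1+e^{-tb}
\end{equation}
near zero at $b=|B_t|/n$. The difficulty is that the backbone depends on the very clauses that this computation treats as fresh. The next subsections describe the earlier work and the way we bound this dependence.

\subsection{Earlier work, and the comparison with random graphs}

Chv\'atal and Reed~\cite{CR} and Goerdt~\cite{Go} showed that the satisfiability threshold of random $2$-SAT is at $m=n$. So for $c<1$ it is unlikely that any clause is rejected. Bollob\'as, Borgs, Chayes, Kim and Wilson~\cite{BBCKW} found the scaling window $m=n+\Theta(n^{2/3})$. Their order parameter is the {\it spine}, the set of literals refuted by some satisfiable subformula. For $m=(1+\epsilon)n$ just above the window its mean size is about $4\epsilon n$. Limit laws inside the window, for the spine and for the backbone of a formula conditioned to be satisfiable, were obtained very recently in~\cite{window}. These papers do not follow the process beyond its first rejection.

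The random satisfiable process was introduced, for clauses of any length $k$, by Krivelevich, Sudakov and Vilenchik~\cite{KSV}. They pointed out that the typical formula is not understood once $m/n$ crosses the threshold. For $m/n\ge c_02^k$, with $c_0$ a large constant, they proved that all but $e^{-\Omega(m/n)}n$ variables are frozen, and that the free variables form components of logarithmic size. As far as we know, even a law of large numbers for $N_m$ or $R_m$ has not been proved at any fixed $c>1$. Theorem~\ref{main} determines both quantities, with their fluctuations, at all these densities when $k=2$. It says nothing about $k\ge3$.

The same process is the greedy algorithm for the problem ``Online II'' of Coppersmith, Gamarnik, Hajiaghayi and Sorkin~\cite{CGHS}. There each of $cn$ random clauses must be accepted or rejected on arrival, and the aim is to accept a large satisfiable set. For large $c$, their algorithm Online-Lazy accepts about $(3c/4+3/8)n$ clauses. Kravitz~\cite{Kr} proved that no online algorithm can replace $3/8$ by more than $\ln2$. By Theorem~\ref{main}, the number of clauses per variable accepted by the greedy algorithm converges in probability to
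\begin{equation*}
c-\rho(c)=\frac{3c}4+\frac\theta2+\frac{c(1-\theta)^2}{4},
\end{equation*}
so its constant is exactly $1/2$. We do not claim that this is the best online constant.

For graphs, a close relative is the bipartite process of Erd\H os, Suen and Winkler~\cite{ESW}. There a rejected edge always lies inside a component, so the components are those of the unconstrained random graph. Nothing so simple holds here: a rejection changes which literals imply which, and so affects later rejections. Nevertheless the limit is familiar. The upper left entries of our two matrices are the variances found by Stepanov~\cite{St} and Pittel~\cite{Pi} for the giant components of $G(n,c/n)$ and $G(n,m=cn/2)$.

\subsection{Controlling the free variables}

Our first task is to show that no single free literal has many consequences.

\begin{theorem}\label{small}
Fix $\gamma>0$ and $T>1$. With probability $1-O(1/n)$ the following holds at all times $t\le T$. Assigning a value to any one free variable of the accepted formula forces the values of at most $n^{\gamma}\min\{|t-1|^{-2},n^{2/3}\}$ free variables.
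\end{theorem}

We prove this in Sections \ref{sec:paths} and \ref{sec:aval}, without knowing the distribution of the formula on the free variables. The reason is that a literal implied by many others is soon frozen by a new clause. A shattering effect of this kind was used for large $c$ in~\cite{KSV}, and the competition between growth and destruction resembles mean field frozen percolation, see R\'ath~\cite{Ra}.

\subsection{Following the backbone}

We derive Theorem~\ref{main} from a functional statement.

\begin{theorem}\label{func}
Let $W$ be a standard Brownian bridge, and let $\widetilde W$ be an independent standard Brownian motion. For fixed $1<t_0<T$, the process $n^{-1/2}\bigl[(|B_t|,R(t))-n\boldsymbol\mu(t)\bigr]$ converges in distribution, in the Skorokhod space on $[t_0,T]$, to
\begin{equation*}
\left(\frac{W(\theta(t))}{d(t)},\quad
\frac12\int_0^{\theta(t)}\frac{W(u)}{1-u}\,du+\widetilde W(\rho(t))\right).
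\end{equation*}
\end{theorem}

The first coordinate is the limit found by Enriquez, Faraud and Lemaire~\cite{EFL} for the giant component of the evolving random graph.

The proof has two stages, which meet at time $t_1=1+n^{-0.24}$. Up to $t_1$, almost all of the backbone can be recovered by unit propagation once a short list of exceptional clauses is known. A union bound over these lists gives $g_{t_1}(|B_{t_1}|/n)=o(n^{-1/2})$; see Section~\ref{sec:early}. After $t_1$ such a union bound is too wasteful. In Section~\ref{sec:coupling} we instead bound the bias of the exploration by counting the clauses that could influence it before they are examined. What remains, in Section~\ref{sec:limit}, is an empirical process argument of the type used for epidemics by Scalia-Tomba~\cite{Sc}.

\subsection{Behavior as $c\downarrow1$}

For $c=1+\epsilon$ and $\epsilon\downarrow0$ we have $\theta\sim2\epsilon$ and $\rho\sim\epsilon^3/3$. In both covariance matrices the diagonal entries are asymptotic to $2/\epsilon$ and $\epsilon^3$, and the off-diagonal entry to $\epsilon$. The formulas for the means remain valid almost down to the scaling window.

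\begin{theorem}\label{barely}
Let $m=(1+\epsilon)n$, where $\epsilon\to0$ and $\epsilon\ge n^{-1/3+\gamma}$ for some fixed $\gamma>0$. Then, in probability, $N_m/(\epsilon n)\to2$ and $R_m/(\epsilon^3n)\to1/3$.
\end{theorem}

So the backbone has half the size of the spine of the offered formula. The loss $\epsilon^3n/3$ equals the bound obtained in~\cite{CGHS} from an offline unit-clause algorithm.

\begin{comment}
Limits are taken as $n\to\infty$. The horizon $T>1$ is fixed, and $L:=(\ln n)^2$. We write $X\lesssim Y$ for $X=O(Y)$; constants may depend on $T$ and on the exponent $\delta$ fixed in Section~\ref{sec:paths}. An event holds a.a.s.\ if its probability tends to $1$. As in~\cite{KMP}, it holds quite surely (q.s.) if its probability is $1-O(n^{-a})$ for every fixed $a$.
\end{comment}

\section{Freezing Process}\label{sec:process}

The implication digraph of a formula has the literals as vertices, and the two arcs $\bar x\to y$, $\bar y\to x$ for each clause $x\vee y$. Paths do not repeat literals and may have length zero. A path from $x$ to $y$ gives a path from $\bar y$ to $\bar x$. A path is {\it strict} if its literals lie on distinct variables. We use the standard fact that $w$ is in the backbone of a satisfiable formula if and only if there is a path from $\bar w$ to $w$; see \cite[Section 2]{BBCKW}.

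Let $G$ be satisfiable, with backbone $B$. Call the literals of $B$ {\it true}, their negations {\it false}, and all other literals {\it free}. The {\it residual formula} consists of the clauses of $G$ with two free literals. For a free literal $x$, let $D(x)$ and $A(x)$ be the sets of its descendants and ancestors in the residual formula. Both contain $x$, and $|D(x)|=|A(\bar x)|$.

\begin{lemma}\label{rules}
All paths of the residual formula are strict. Moreover, an offered clause $x\vee y$ is rejected if and only if both $x$ and $y$ are false. If it is accepted, then the backbone gains

{\bf (i)} nothing, if $x$ or $y$ is true;

{\bf (ii)} the set $D(y)$, if $x$ is false and $y$ is free;

{\bf (iii)} the set $D(x)\cap D(y)$, if $x$ and $y$ are free.
\end{lemma}

\begin{proof}
A clause of $G$ with a false literal has a true one. So the solutions of $G$ are those of the residual formula, extended by $B$. No free literal reaches its own negation. Hence residual paths are strict, and no set $D(x)$ contains a complementary pair.

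Let $x,w$ be free with $w\notin D(x)$. The set $D(x)\cup D(\bar w)$ is closed under residual arcs. It has no complementary pair, since $u\in D(x)$ and $\bar u\in D(\bar w)$ would give $w\in D(u)\subseteq D(x)$. Overwriting any solution so that all literals of this set hold, we get a solution in which $x$ holds and $w$ fails. Thus the backbone of $G\wedge x$ is $B\cup D(x)$. The lemma follows, because a solution of $G\wedge(x\vee y)$ is a solution of $G\wedge x$ or of $G\wedge y$.
\end{proof}

In case {\bf (ii)} we speak of an {\it avalanche}, {\it triggered} by the true literal $\bar x$. In case {\bf (iii)} we say that the literals are frozen {\it spontaneously}. A clause with a free literal has never been rejected. Therefore
\begin{equation}\label{quiet}
\text{if $\ell\in B_t$ and $y$ is free at time $t$, then $\bar\ell\vee y$ is not in $F_t$.}
\end{equation}
Rejections do not change the accepted formula. So, conditionally on the evolution of the accepted formula, $R(\cdot)$ is a Poisson process of intensity
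\begin{equation}\label{rdef}
r(t)=\frac1{2n}\binom{|B_t|}{2}.
\end{equation}

For the accepted formula at time $t$, put
\begin{equation*}
a_w=|A(w)|,\qquad a^*(t)=\max_{w\text{ free}}a_w,\qquad
M_k(t)=\frac1{2n}\sum_{w\text{ free}}a_w^k .
\end{equation*}
Note that $\sum_{x,y}|D(x)\cap D(y)|=2nM_2$. By Lemma~\ref{rules}, avalanches freeze variables at mean rate $|B_t|M_1(t)$, and spontaneous freezing has mean rate at most $M_2(t)$.

\section{Paths in the Offered Formula}\label{sec:paths}

The clauses of $F_t$ are present independently, with probability $p=1-e^{-t/(2n)}\le t/(2n)$. A {\it lasso} of length $j$ is a strict path $x_0\to\dots\to x_{j-1}$ followed by an arc $x_{j-1}\to\bar x_i$, for some $i\le j-2$.

\begin{lemma}\label{paths}
Q.s., for all $t\le T$ and all integers $1\le h\le n$ with $(t-1)h\le T$, the following hold in $F_t$.

{\bf (i)} Each literal is reached by strict paths of length at most $h$ from $O(h^2L)$ literals.

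{\bf (ii)} The number of literals that start a strict path of length $h$ is $O(n/h+h^2L)$.

{\bf (iii)} The number of literals that start a lasso of length at most $h$ is $O(h^2L)$.
\end{lemma}

\begin{proof}
By monotonicity and the union bound, we may fix $h$, take $t=\min\{T,1+T/h\}$, and fix the target literal in {\bf (i)}. Then $(2np)^j\le e^T$ for $j\le h$. Let $Z$ be the number of literals counted in one of the three parts. Counting paths and lassos gives $E[Z]=O(h)$ in {\bf (i)} and $E[Z]=O(h^2)$ in {\bf (iii)}.

For {\bf (ii)}, let $q_j$ be the probability that a given literal $y$ starts a strict path of length $j$. Condition on the out-neighbors of $y$. For each of them, the event that it starts a strict path of length $j-1$ avoiding the variable of $y$ is increasing, and has probability at most $q_{j-1}$. Increasing events are positively correlated (Harris~\cite{Ha}), so
\begin{equation*}
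q_j\le1-(1-pq_{j-1})^{2n}\le1-e^{-tq_{j-1}}\le\frac{tq_{j-1}}{1+tq_{j-1}/2}.
\end{equation*}
Thus $1/q_j\ge1/(tq_{j-1})+1/2$. It follows that $q_h\le2e^T/h$ and $E[Z]=O(n/h)$.

We turn to higher moments. For every literal $y$, fix an order of the paths or lassos that could witness that $y$ is counted by $Z$. Given $y_1,\dots,y_k$, condition on the event that their first present witnesses are $\pi_1,\dots,\pi_k$. This is the event that the $\pi_i$ are present, intersected with a decreasing event in the other clauses. By Harris' inequality, dropping the decreasing event can only raise the conditional mean of $Z$.

Let $\mathcal W$ be the set of variables of the $\pi_i$, so $|\mathcal W|\le k(h+1)$. A literal counted by $Z$ either has a witness avoiding $\mathcal W$, or starts a strict path of length at most $h$ that meets $\mathcal W$ exactly at its last literal. Neither structure uses a clause of the $\pi_i$. So the conditional mean of $Z$ is at most $E[Z]+2k(h+1)^2e^T$. By induction, $E[Z^k]\le(E[Z]+Ckh^2)^k$ for a constant $C$. Markov's inequality with $k=\lceil L\rceil$ completes the proof.
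\end{proof}

From now on fix $\delta\in(0,10^{-3}]$, and put
\begin{equation*}
\omega=n^\delta,\qquad \eta_0=\omega n^{-1/3},\qquad \eta(t)=\max\{|t-1|,\eta_0\}.
\end{equation*}
For $a\ge1$ define, with the sum over all literals $u$,
\begin{equation*}
\Gamma_t(a)=\sum_u\min\bigl\{a,\ |\{y:F_t\text{ has a strict path from $y$ to }u\}|\bigr\}.
\end{equation*}
By Lemma~\ref{rules}, $\sum_w\min\{a,a_w\}\le\Gamma_t(a)$.

\begin{corollary}\label{static}
Q.s., for all $t\le T$,
\begin{align}
|B_t|+a^*(t)&\lesssim\eta(t)n,\label{up}\\
|B_t|+a^*(t)&\lesssim L^3\eta(t)^{-2}&&(t\le1-\eta_0),\label{sub}\\
\Gamma_t(a)&\lesssim n\,(hL+a/h)&&(a\ge1,\ h=1,\dots,\lceil1/\eta(t)\rceil).\label{gam}
\end{align}
\end{corollary}

\begin{proof}
If $w\in B_t$, follow a path from $\bar w$ to $w$ until a variable repeats. We see that $\bar w$ starts either a strict path of length $h$ or a lasso of length at most $h$. An ancestor of a free literal $w$ either reaches $w$ within $h$ steps or starts a strict path of length $h$. So $|B_t|+a^*(t)\lesssim n/h+h^2L$. Taking $h=\lceil1/\eta(t)\rceil$ gives \eqref{up}.

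For $h>L$, the expected number of strict paths of length $h$ in $F_{1-L/h}$ is at most $2ne^{-L}$, so q.s.\ there are none. Taking $h=\lceil L/\eta(t)\rceil$ we may therefore omit the term $n/h$, and \eqref{sub} follows.

For \eqref{gam}, note that for $j\le h$ only $O(n/j)$ literals $u$ end a strict path of length $j$. Those that end one of length $h$ contribute $O(na/h)$. Those whose longest incoming strict path has length in $[j,\min\{2j,h\})$ contribute $O((n/j)j^2L)$. Sum over $j=1,2,4,\dots$, and add $2n$ for the literals with no incoming arc.
\end{proof}

Inserting \eqref{up} and \eqref{sub} into \eqref{rdef}, we find that q.s.
\begin{equation}\label{rearly}
\int_0^{1-\eta_0}r(t)\,dt\lesssim\frac{L^6}{\omega^3}=o(1),\qquad
\int_0^1r(t)\,dt\lesssim\omega^3 .
\end{equation}

\section{Likely Size of the Avalanches}\label{sec:aval}

\subsection{A lower bound for the backbone}

We need the following part of \cite[Theorem 1.1]{BBCKW}.

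\begin{theorem}\label{bb}
There are positive constants $\lambda_0,\epsilon_0,\kappa_0$ such that, for $\lambda_0n^{-1/3}\le\epsilon\le\epsilon_0$, a uniformly random formula with $(1+\epsilon)n$ distinct clauses is satisfiable with probability at most $\exp(-\kappa_0\epsilon^3n)$.
\end{theorem}

\begin{lemma}\label{lower}
There is a constant $\kappa>0$ such that q.s.
\begin{equation}\label{low}
|B_t|\ge\kappa(t-1)n,\qquad 1+\eta_0\le t\le T.
\end{equation}
\end{lemma}

\begin{proof}
Let $t=1+\eta$ with $\eta_0\le\eta\le\epsilon_0$. By Chernoff's bound, $F_t$ has at least $(1+\eta/2)n$ clauses with probability $1-e^{-\Omega(\eta^2n)}$. Also, $F_t$ is satisfiable exactly when $R(t)=0$. So \eqref{rdef} and Theorem~\ref{bb} give, for a constant $\kappa_1>0$,
\begin{equation*}
E\Bigl[\exp\Bigl(-\int_0^tr(s)\,ds\Bigr)\Bigr]=P(F_t\text{ is satisfiable})\le e^{-2\kappa_1\eta^3n}.
\end{equation*}
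By Markov's inequality, q.s.\ $\int_0^tr(s)\,ds\ge\kappa_1\eta^3n$. On the other hand, \eqref{rearly} and the monotonicity of $B_s$ bound the same integral by $o(1)+\eta|B_t|^2/(2n)$. Hence q.s.\ $|B_t|\ge\kappa_1^{1/2}\eta n$. Apply this to $\eta=2^j\eta_0\le\epsilon_0$, and use monotonicity for the remaining $t$.
\end{proof}

\subsection{A supermartingale for the ancestor sets}

Write $\Lambda(s,t)=\int_s^tM_1(u)\,du$. A {\it dyadic interval} is an interval $[1+2\eta,1+4\eta]$ with $\eta=2^j\eta_0$, $j\ge0$, and $1+2\eta\le T$. The next statement implies Theorem~\ref{small}, because $\delta$ can be taken arbitrarily small.

\begin{proposition}\label{maxprop}
With probability $1-O(1/n)$,
\begin{equation}\label{amax}
a^*(t)\le\omega^4\eta(t)^{-2},\qquad t\le T,
\end{equation}
and $\Lambda(1+2\eta,1+4\eta)=O(1)$ for all dyadic intervals.
\end{proposition}

\begin{proof}
For $t\le1+2\eta_0$, the bound \eqref{amax} follows from \eqref{up} and \eqref{sub}. Fix a dyadic interval and let $I=[1+\eta,1+4\eta]$. Apply \eqref{up} and \eqref{low} with horizon $2T$. They show that q.s., throughout $I$,
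\begin{equation*}
|B_t|\ge2\beta n,\qquad |B_t|+a^*(t)\le C_0\eta n,\qquad\text{where }\beta:=\kappa\eta/2.
\end{equation*}

{\bf Step 1.} Given $J>0$, let $X$ count the variables frozen during $I$ by avalanches of size at most $J$, and let $\hat X$ be its compensator. Since $1-e^{-u}\ge u/2$ on $[0,1]$, the process $\exp((\hat X/2-X)/J)$ is a supermartingale. So q.s.\ $\hat X\le2X+2JL$. Now $X\le C_0\eta n$, and $\hat X$ grows at rate $|B_t|M_1(t)$ whenever $a^*(t)\le J$. Take $J=C_0\eta n$ and then $J=\eta n/L$. We get a constant $C_1$ such that q.s.
\begin{equation}\label{twoL}
\int_IM_1(t)\,dt\le C_1L,\qquad
\int_IM_1(t)\,1_{\{a^*(t)\le\eta n/L\}}\,dt\le C_1 .
\end{equation}

{\bf Step 2.} Let $w$ be free. Each of the $|B_t|a_w$ clauses $\bar\ell\vee v$ with $\ell\in B_t$ and $v\in A(w)$ would freeze $w$. The set $A(w)$ can grow only when a clause $\bar u\vee v$ rings with $u$ free and $v\in A(w)$. If also $\bar u\in A(w)$, then $w$ is frozen. Otherwise $a_w$ grows by at most $a_u$, because a strict path cannot use both arcs of one clause. So, once $|B_t|\ge2\beta n$, the drift of $M_k$ is at most
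\begin{align*}
\frac1{2n}\sum_wa_w\Bigl[\frac1{2n}\sum_u\bigl((a_w+a_u)^k-a_w^k\bigr)-\beta a_w^k\Bigr]
&=\sum_{j=1}^k\binom kjM_{k+1-j}M_j-\beta M_{k+1}\\
&\le2^kM_1M_k-\beta M_{k+1}.
\end{align*}
The last step uses the log-convexity of $k\mapsto M_k$. Let $K=\lceil6/\delta\rceil$, fix $s\in I$, and define
\begin{equation*}
\Phi_s(t)=\beta+\sum_{k=1}^K\frac{\beta^k(t-s)^k}{k!}\,M_k(t),\qquad t\ge s.
\end{equation*}
For $k<K$, the term $-\beta M_{k+1}$ in the drift of $M_k$ cancels the contribution of the derivative of the $(k+1)$st coefficient. Hence the drift of $\Phi_s$ is at most $\beta M_1+2^KM_1(\Phi_s-\beta)\le2^KM_1\Phi_s$. So, on the event $|B_s|\ge2\beta n$, the process $\Phi_s(t)\exp(-2^K\Lambda(s,t))$ is a non-negative supermartingale that starts at $\beta$. With probability at least $1-n^{-2}$ it never exceeds $n^2\beta$. Since $(a^*)^K\le2nM_K$, in that case
\begin{equation}\label{fromPhi}
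a^*(t)\lesssim\frac{\omega^{1/2}\exp\bigl(2^K\Lambda(s,t)\bigr)}{\eta\,(t-s)},\qquad t>s.
\end{equation}

{\bf Step 3.} Cut $[1+\eta,1+2\eta]$ into $\lceil C_1L\rceil$ equal pieces. Outside an event of probability $O(Ln^{-2})$, we have \eqref{twoL}, and we have \eqref{fromPhi} for the left endpoint $s$ of every piece. By \eqref{twoL}, some piece $[s,s']$ has $\Lambda(s,s')\le1$. For $t\ge s'$, as long as $\Lambda(s,t)\le C_1+2$, the bound \eqref{fromPhi} gives
\begin{equation}\label{boot}
a^*(t)\le\omega\eta^{-2}\le\eta n/L.
\end{equation}
By the second part of \eqref{twoL}, we then have $\Lambda(s,t)\le C_1+1$. As $\Lambda(s,\cdot)$ is continuous, it cannot reach $C_1+2$ within $I$. So both \eqref{boot} and $\Lambda(s,t)\le C_1+1$ hold on the whole dyadic interval. A union bound over the $O(\ln n)$ dyadic intervals finishes the proof.
\end{proof}

\subsection{The good event}

Let $\mathcal G$ be the event that all bounds of Corollary~\ref{static}, Lemma~\ref{lower} and Proposition~\ref{maxprop} hold. Then $P(\mathcal G)=1-O(1/n)$. By \eqref{gam} with $h=\lceil1/\eta(t)\rceil$, and by $M_2\le a^*M_1$, on $\mathcal G$ we have
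\begin{equation}\label{moments}
M_1(t)\lesssim\omega^4\eta(t)^{-1},\qquad M_2(t)\lesssim\omega^8\eta(t)^{-3},\qquad t\le T.
\end{equation}
Let $\sigma$ be the first time at which one of \eqref{up}--\eqref{gam}, \eqref{amax} fails, or $T$ if there is no such time. This is a stopping time, \eqref{moments} holds before it, and $\sigma=T$ on $\mathcal G$. Whenever we bound an expectation on $\mathcal G$ by integrating a rate, the process is understood to be stopped at $\sigma$. For example, let $S(t)$ be the number of variables frozen spontaneously during $(t,T]$. Integrating \eqref{moments}, we obtain
\begin{equation}\label{spont}
E[S(0);\mathcal G]\lesssim\omega^6n^{2/3},\qquad
E[S(1+\eta);\mathcal G]\lesssim\omega^8\eta^{-2}\quad(\eta\ge\eta_0).
\end{equation}

\section{The Backbone Just Above the Threshold}\label{sec:early}

Fix an order of the literals. Given a list of literals on distinct variables and a set of clauses, {\it propagation} is the following procedure. As long as the set contains a clause $\bar\ell\vee y$ such that $\ell$ is listed and the variable of $y$ is not, append the least such $y$ to the list.

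\begin{proposition}\label{early}
Let $\omega^9n^{-1/3}\le\epsilon\le n^{-0.24}$ and $t^*=1+\epsilon$. With $g_t$ as in \eqref{gdef}, a.a.s.
\begin{equation*}
n\,\bigl|g_{t^*}(|B_{t^*}|/n)\bigr|\lesssim\Delta:=\omega^4n^{5/6}\epsilon^{3/2}.
\end{equation*}
\end{proposition}

\begin{proof}
{\bf Step 1.} Let $h=\lceil1/(\epsilon L)\rceil$ and $a=h^2$. By \eqref{gam}, $\Gamma_t(a)\lesssim n/\epsilon$ for $1\le t\le t^*$. Color a true literal {\it red} if it was frozen by time $1$, or spontaneously, or in an avalanche of size less than $a$ triggered by a red literal. Color the other true literals {\it blue}.

Let $X_t$ be the number of red literals. On $\mathcal G$ we have $X_1\lesssim\omega n^{2/3}$. On $[1,t^*]$ the drift of $X_t$ is at most
\begin{equation*}
M_2(t)+X_t\Gamma_t(a)/(2n)\le M_2(t)+O(X_t/\epsilon).
\end{equation*}
This interval has length $\epsilon$. So Gronwall's inequality and \eqref{moments}, applied to the stopped process on $\{\sigma>1\}$, bound its mean by $O(\omega^6n^{2/3})$.

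Consider the rings up to time $t^*$. Call a clause {\it exceptional} in either of two cases:
\begin{itemize}
\item it causes an avalanche of size at least $a$ with a red trigger; we then mark the literal of the clause that was free;
\item it is rejected, and contains the negation of a red literal.
\end{itemize}
During $[1,t^*]$ the first case occurs at rate at most $X_t\Gamma_t(a)/(2na)\lesssim X_t\epsilon L^2$, and the second at rate at most $X_t|B_t|/(2n)\lesssim X_t\epsilon$. We count the first case only after time $1$. By \eqref{rearly}, the mean number of rejections before time $1$ is $O(\omega^3)$. Therefore, by Markov's inequality, a.a.s.
\begin{equation}\label{red}
X_{t^*}\le\omega^7n^{2/3},\quad\text{and at most }Q:=\omega^7n^{2/3}\epsilon^2\text{ clauses are exceptional.}
\end{equation}

{\bf Step 2.} An {\it advice} is a set of at most $Q$ clauses, some of which have one marked literal. There are $\exp(O(Q\ln n))$ advices. An advice defines a list that starts empty and grows with time, as follows. When a marked clause rings for the first time, we append its marked literal, unless the variable is already listed. After every ring we propagate, using the clauses of $F_t$ that are not in the advice.

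Suppose that the advice is the set of exceptional clauses. We claim that at all times $t\le t^*$ the list contains every blue literal and is contained in $B_t$. We use induction over the rings.

A marked literal is true when it is appended. Next let $y$ be appended through a clause $\bar\ell\vee y$, where $\ell$ is listed and hence true. If this clause had been rejected, then $\bar y$ would have been blue before that ring, since the clause is not exceptional. But then $\bar y$ would already be listed. So the clause was accepted, and $y$ is true.

Conversely, a blue literal is born in an avalanche $D(y)$ whose trigger is blue or whose clause is marked. In either case the ringing clause makes $y$ available to be appended. The residual clauses that lead from $y$ to the rest of $D(y)$ are not exceptional, and no false literal is ever listed. So all of $D(y)$ is listed. This proves the claim. In particular, the length $i$ of the list at time $t^*$ satisfies
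\begin{equation}\label{sandwich}
|B_{t^*}|-X_{t^*}\le i\le|B_{t^*}|.
\end{equation}

{\bf Step 3.} Now fix any advice, and let $\ell_1,\dots,\ell_i$ be its list at time $t^*$. For $j\le i$ and a variable $v$ that does not occur in $\ell_1,\dots,\ell_j$, let $\tau_{j,v}$ be the first time at which $\bar\ell_j\vee v$ or $\bar\ell_j\vee\bar v$ rings. In this definition the clocks of advice clauses are replaced by independent copies. For all other $(j,v)\in[n]^2$, let $\tau_{j,v}$ be a new independent exponential variable of rate $1/n$.

Until $\ell_j$ is appended, the construction consults only the advice clauses and the clauses containing one of $\bar\ell_1,\dots,\bar\ell_{j-1}$. So the clocks used in row $j$ are fresh, and all the $\tau_{j,v}$ are independent exponential variables of rate $1/n$. Consequently
\begin{equation*}
V(k):=\bigl|\{v:\ \tau_{j,v}\le t^*\text{ for some }j\le k\}\bigr|
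\end{equation*}
is binomial with parameters $n$ and $1-e^{-kt^*/n}$. Every listed variable is counted by $V(i)$, unless it was appended as a marked literal. An unlisted variable can be counted only through a replaced clock. Thus $|V(i)-i|\le Q$.

For $k=O(\epsilon n)$, Chernoff's bound gives
\begin{equation*}
P\bigl(|V(k)-E[V(k)]|>\Delta\bigr)\le2e^{-\Omega(\Delta^2/(\epsilon n))}=2e^{-\Omega(\omega Q)}.
\end{equation*}
This survives a union bound over all such $k$ and all advices. So by \eqref{red}, a.a.s.\ the length $i$ in \eqref{sandwich} satisfies $n|g_{t^*}(i/n)|\le\Delta+Q$. Finally, $g'_{t^*}(b)=O(\epsilon)$ for $b=O(\epsilon)$. Replacing $i$ by $|B_{t^*}|$ therefore costs $O(\epsilon X_{t^*})$. Both $Q$ and $\epsilon X_{t^*}$ are at most $\omega^7n^{2/3}\epsilon\le\Delta$.
\end{proof}

\section{Coupling with Independent Clocks}\label{sec:coupling}

Put $\eta_1=n^{-0.24}$, $t_1=1+\eta_1$ and $i_1=|B_{t_1}|$. Since $\delta\le10^{-3}$, we have
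\begin{equation}\label{room}
\omega^8\eta_1^{-2}\le n^{0.488}=o(n^{1/2}).
\end{equation}

\subsection{Reading the clocks}

We arrange $B_T$ in a list $\ell_1,\ell_2,\dots$. It begins with $B_{t_1}$, in increasing order. After time $t_1$, literals frozen spontaneously at one ring are appended in increasing order. At an avalanche, at time $t$ say, we propagate with all clauses of $F_t$. By \eqref{quiet} and Lemma~\ref{rules}, this appends exactly the literals of the avalanche.

Call $[0,t_1]$ the {\it early} interval and $(t_1,T]$ the {\it late} interval. A {\it cell} $e$ is a pair consisting of a clause and one of these two intervals. Its {\it value} $\xi_e$ is the first ring of the clause in that interval, or $\infty$ if there is none. The values are independent, and $\xi=(\xi_e)$ determines the list. Let $\lambda_e$ be the law of $\xi_e$. It depends only on the interval, and $\lambda_e([0,T])\le T/(2n)$.

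A {\it position} is a triple $(j,y,I)$, where $j\in[n]$, $y$ is a literal, and $I$ is one of the two intervals. Number the positions $k=1,2,\dots$ lexicographically. The position $(j,y,I)$ is {\it active} if
\begin{itemize}
\item $j\le|B_T|$, and the variable of $y$ occurs neither in $B_{t_1}$ nor in $\ell_1,\dots,\ell_j$;
\item $I$ is late, or $j>i_1$.
\end{itemize}
An active position $k=(j,y,I)$ {\it reads} the cell $e_k=(\bar\ell_j\vee y,I)$. No cell is read twice.

The {\it history} $H_k$ consists of $k$, the set $B_{t_1}$, the list truncated to its first $j$ entries, and the values read at the positions before $k$. It determines the earlier histories, whether $k$ is active, and $e_k$. For a cell $e$, put $h_e(\xi)=H_k$ if $e$ is read at position $k$, and $h_e(\xi)=\dagger$ if $e$ is never read. Let $\xi^{e,s}$ be $\xi$ with the value of $e$ replaced by $s$.

The history contains information about unread cells, so the value read next is biased. The following lemma bounds the total bias. Its proof is the add-one-point computation familiar from the Mecke formula and the Chen--Stein method.

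\begin{lemma}\label{couple}
On an enlarged probability space there are variables $\tilde\xi_k$, one for each position, with the following properties. They are independent of each other and of $B_{t_1}$, and each has the law of a cell with the corresponding interval. The number $U$ of active positions $k$ with $\tilde\xi_k\ne\xi_{e_k}$ satisfies
\begin{equation}\label{Ubound}
E[U]\le2\sum_e\int_{[0,T]}P\bigl(h_e(\xi^{e,s})\ne h_e(\xi)\bigr)\,\lambda_e(ds).
\end{equation}
\end{lemma}

\begin{proof}
At an inactive position, draw $\tilde\xi_k$ independently of everything else. At an active position, let $\nu_k$ be the conditional law of $\xi_{e_k}$ given $H_k$. Using new independent randomness, generate $\tilde\xi_k$ from $(H_k,\xi_{e_k})$ by a maximal coupling of $\nu_k$ with $\lambda_{e_k}$. Given $H_k$ and the extra randomness used earlier, $\tilde\xi_k$ has the prescribed law. These data determine $B_{t_1}$ and $\tilde\xi_1,\dots,\tilde\xi_{k-1}$, so the independence follows.

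The conditional probability of a mismatch at $k$ is the total variation distance between $\nu_k$ and $\lambda_{e_k}$, which is at most $|\nu_k-\lambda_{e_k}|([0,T])$. For $s\in[0,T]$, let $\phi(H_k,s)\in\{-1,1\}$ be a jointly measurable version of the sign of $\nu_k-\lambda_{e_k}$ at $s$. Put $\phi(\dagger,\cdot)=\phi(\cdot,\infty)=0$. Summing over cells instead of positions, we get
\begin{align*}
E[U]&\le\sum_eE\Bigl[\phi(h_e(\xi),\xi_e)-\int\phi(h_e(\xi),s)\,\lambda_e(ds)\Bigr]\\
&=\sum_e\int_{[0,T]}E\bigl[\phi(h_e(\xi^{e,s}),s)-\phi(h_e(\xi),s)\bigr]\,\lambda_e(ds).
\end{align*}
The equality holds because $\xi_e$ is independent of the other values. This implies \eqref{Ubound}.
\end{proof}

\subsection{Sensitive clauses}

Two free literals $y,z$ are {\it linked} if $D(y)\cap D(z)\ne\emptyset$. Call a clause $y\vee z$ {\it sensitive} if at least one of the following occurs.
\begin{itemize}
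\item[(a)] The variable of $y$ or of $z$ is frozen spontaneously during $(t_1,T]$.
\item[(b)] At some time in $[t_1,T]$, the literals $y,z$ are free and linked.
\item[(c)] At some time $t\le t_1$, just before which $y$ and $z$ are free, a clause $\bar u\vee\bar v$ rings with $u,v\in B_{t-}\cup(D(y)\cap D(z))$ and $\{u,v\}\not\subseteq B_{t-}$. Here $D(y)$ and $D(z)$ are taken just before $t$.
\end{itemize}

\begin{lemma}\label{insens}
Suppose that $y\vee z$ does not ring by time $T$ and is not sensitive. Let $e=(y\vee z,I)$ be one of its cells. Then $h_e(\xi^{e,s})=h_e(\xi)$ for almost all $s\in I$.
\end{lemma}

\begin{proof}
Compare the original process with the one in which $y\vee z$ rings at time $s$. Let $\tau$ be the first time at which the variable of $y$ or of $z$ is frozen in the original process, with $\tau=\infty$ if this does not happen by time $T$.

If $s>\tau$, the two processes coincide up to and including time $\tau$. Suppose that $s<\tau$. Then the added clause is accepted. As long as all other decisions agree and $y,z$ are free in the original process, Lemma~\ref{rules} shows that the modified backbone is $B_t\cup(D(y)\cap D(z))$, with the sets taken in the original process. So a first disagreement, at a time $t\le\min\{\tau,T\}$, would imply (c) if $t\le t_1$, and (b) if $t>t_1$. Thus in both cases all other decisions agree up to and including time $\min\{\tau,T\}$.

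First let $\tau\le t_1$. Then a variable of the clause is frozen at time $t_1$ in both processes. If $I$ is early, $e$ is read in neither. If $I$ is late, then $s>t_1$, so the two lists have the same initial segment $B_{t_1}$. This segment and the other cells determine $h_e$.

Now let $\tau>t_1$. Since (b) fails, the two backbones agree at all times in $[t_1,T]$ before $\tau$. So do the two lists, because propagation cannot use $y\vee z$ until one of its variables is listed. If $\tau=\infty$, the cell is read in neither process. Otherwise, since (a) fails, the ring at time $\tau$ is an avalanche, and it is one in both processes. The two propagations agree up to and including the first entry on a variable of $y\vee z$. The list up to this entry, $B_{t_1}$ and the other cells determine $h_e$.
\end{proof}

\begin{lemma}\label{count}
The expected number of sensitive clauses is $O(n\omega^8\eta_1^{-2})$.
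\end{lemma}

\begin{proof}
The complement of $\mathcal G$ contributes $O(n)$, so we work on $\mathcal G$.

{\bf Type (a).} There are at most $4nS(t_1)$ such clauses, and \eqref{spont} applies.

{\bf Type (c).} For a given pair $y,z$, the rings in question occur at rate at most
$|D(y)\cap D(z)|\,(|B_t|+a^*(t))/(2n)$. The sum over all pairs is
\begin{equation*}
M_2(t)\bigl(|B_t|+a^*(t)\bigr)\lesssim n\omega^8\eta(t)^{-2}.
\end{equation*}
Its integral is $O(n\omega^8/\eta_0)$, and $1/\eta_0\le\eta_1^{-2}$.

{\bf Type (b).} Let $P_t$ be the number of ordered linked pairs at time $t$, with $y=z$ allowed. Consider a dyadic interval $[s,s']=[1+2\eta,1+4\eta]$ that meets $[t_1,T]$, and put $a=\omega^4\eta(s)^{-2}$.

We first bound $P_s$ on the event $a^*(s)\le a$. For a linked pair $y,z$, choose a common descendant $w$ that minimizes the sum of the distances from $y$ and from $z$. At most $2\Gamma_s(a)$ pairs have $w\in\{y,z\}$. For any other pair, the two shortest paths end with arcs $u\to w$ and $u'\to w$, and $u\ne u'$ by minimality. Before these arcs the paths avoid the variable of $w$, since they are strict.

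Let $\alpha_w(u)$ be the minimum of $a$ and the number of literals that reach $u$ in $F_s$ by a strict path avoiding the variable of $w$. A triple $(w,u,u')$ accounts for at most $\alpha_w(u)\alpha_w(u')$ pairs. These numbers are independent of the two clauses $\bar u\vee w$ and $\bar u'\vee w$, and $\sum_u\alpha_w(u)\le\Gamma_s(a)$. As \eqref{gam} holds q.s., we obtain
\begin{equation}\label{Ps}
E[P_s;\,a^*(s)\le a]\le2E[\Gamma_s(a)]+2n\Bigl(\frac{s}{2n}\Bigr)^2E[\Gamma_s(a)^2]
\lesssim n\omega^8\eta^{-2}.
\end{equation}

Next let $\bar P_t$ count the ordered pairs that are linked at some time in $[s,t]$. A new linked pair $y,z$ can appear only when a clause $\bar u\vee v$ with two free literals rings. Take paths from $y$ and $z$ to a common descendant $w$ in the new residual formula. Each uses at most one of the two new arcs. They do not use the same one, or $y,z$ were already linked. They do not use different ones, or $w\in D(v)\cap D(\bar u)$ would have been frozen. So exactly one path uses a new arc; say the path from $y$ uses $u\to v$. Then, before the ring, $y\in A(u)$ and $z$ was linked to $v$.

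Summing over $u$ and $v$, we see that the drift of $\bar P_t$ is at most $2M_1P_t\le2M_1\bar P_t$. Hence $\bar P_te^{-2\Lambda(s,t)}$ is a supermartingale. On $\mathcal G$ we have $a^*(s)\le a$ and $\Lambda(s,s')=O(1)$, so \eqref{Ps} gives $E[\bar P_{s'};\mathcal G]\lesssim n\omega^8\eta^{-2}$. It remains to sum over the dyadic intervals in question, all of which have $\eta\ge\eta_1/4$.
\end{proof}

\begin{corollary}\label{few}
$U+S(t_1)=o_P(n^{1/2})$.
\end{corollary}

\begin{proof}
By Lemma~\ref{insens}, the probability in \eqref{Ubound} is at most $T/(2n)$ plus the probability that the clause of $e$ is sensitive. There are fewer than $4n^2$ cells, and $\lambda_e([0,T])\le T/(2n)$. So Lemma~\ref{count} gives $E[U]\lesssim\omega^8\eta_1^{-2}$. Now use \eqref{spont} and \eqref{room}.
\end{proof}

\section{Asymptotic Distribution}\label{sec:limit}

\subsection{The frozen variables}

Write $b_t=|B_t|/n$, $n_1=n-i_1$ and $\mathcal R(x,t)=[0,x]\times[0,t]$. By Lemma~\ref{couple}, we can attach to the variables $v$ independent Poisson processes $\Pi_v$ of unit intensity on $\mathcal R(1,T)$, independent of $B_{t_1}$, with the following property. The earliest time coordinate of a point of $\Pi_v$ in $((j-1)/n,j/n]\times I$ is the smaller of the values $\tilde\xi$ at the positions $(j,v,I)$ and $(j,\bar v,I)$.

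Let $t\in[t_1,T]$. Let $v$ be a variable that is free at time $t_1$, is not frozen spontaneously during $(t_1,T]$, and has no mismatch at any of its active positions. We claim that
\begin{equation}\label{criterion}
v\text{ is free at time }t\iff
\Pi_v\text{ misses }\mathcal R(b_t,t)\setminus\mathcal R(b_{t_1},t_1).
\end{equation}
If $v$ is free at time $t$, then all its positions that correspond to this region are active, and their values exceed $t$ by \eqref{quiet}. If $v$ is frozen by time $t$, then it was appended by propagation, through a clause of $F_t$ containing $\bar\ell_j$ for an earlier entry $\ell_j$. In the case $j\le i_1$, this clause did not ring by time $t_1$, again by \eqref{quiet}. So in either case an active position gives a point of $\Pi_v$ in the region. This proves \eqref{criterion}. By Corollary~\ref{few}, it applies to all but $o_P(n^{1/2})$ of the $n_1$ variables, simultaneously for all $t$.

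Consider the class of indicators that $\Pi_v$ meets $\mathcal R(x,t)\setminus\mathcal R(x',t')$. Rounding the four parameters to a grid shows that the class is covered by polynomially many (in $1/\epsilon$) brackets of $L^2$-size $\epsilon$. A class whose bracketing numbers satisfy $\int_0^1(\ln N_{[\,]}(\epsilon))^{1/2}d\epsilon<\infty$ is Donsker \cite[Theorem 19.5]{vdV}. In particular, its empirical process is bounded in probability and asymptotically equicontinuous in $L^2$. We apply this conditionally on $B_{t_1}$, and put
\begin{equation*}
\mathbb G_n(x,t)=n_1^{-1/2}\sum_{v\text{ free at }t_1}
\bigl(1_{\{\Pi_v\text{ meets }\mathcal R(x,t)\}}-1+e^{-xt}\bigr).
\end{equation*}
Since $b_{t_1}\to0$ in probability, removing $\mathcal R(b_{t_1},t_1)$ changes the centered and scaled sum by $o_P(1)$, uniformly. So \eqref{criterion} gives
\begin{equation*}
n(1-b_t)=n_1e^{t_1b_{t_1}}e^{-tb_t}-n^{1/2}\mathbb G_n(b_t,t)+o_P(n^{1/2}).
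\end{equation*}
Here and below, errors are uniform over $t\in[t_1,T]$. Proposition~\ref{early} with $\epsilon=\eta_1$ has $\Delta\le n^{0.48}$, so it shows that $n_1e^{t_1b_{t_1}}=n+o_P(n^{1/2})$. We arrive at
\begin{equation}\label{key}
n^{1/2}g_t(b_t)=\mathbb G_n(b_t,t)+o_P(1).
\end{equation}

The function $b\mapsto g_t(b)/b=1-\int_0^te^{-sb}\,ds$ vanishes at $\theta(t)$, and its derivative on $(0,1]$ is at least $e^{-T}/2$. Together with \eqref{low}, this shows that on $\mathcal G$
\begin{equation}\label{invert}
(t-1)\,|b_t-\theta(t)|\lesssim|g_t(b_t)|,\qquad1+\eta_0\le t\le T.
\end{equation}
By \eqref{key}, it follows that
\begin{equation}\label{square}
(b_t-\theta(t))^2=O_P(n^{-1}\eta_1^{-2})=o_P(n^{-1/2}).
\end{equation}
Now $g_t'(\theta(t))=d(t)$, and $g_t''$ is bounded. So Taylor's formula and equicontinuity turn \eqref{key} into
\begin{equation}\label{linear}
d(t)\,n^{1/2}\bigl(b_t-\theta(t)\bigr)=\mathbb G_n(\theta(t),t)+o_P(1).
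\end{equation}
The rectangles $\mathcal R(\theta(t),t)$ are nested, and $\Pi_v$ meets $\mathcal R(\theta(t),t)$ with probability $\theta(t)$. Hence $\mathbb G_n(\theta(t),t)$ is the empirical process of a uniform sample, evaluated at $\theta(t)$. It converges in distribution to $W(\theta(t))$ on $[1,T]$, where $\theta(1)=0$.

\subsection{The rejected clauses}

\begin{proof}[Proof of Theorem~\ref{func}]
The first coordinate is given by \eqref{linear}. For the second, note that $r(t)=nb_t^2/4+O(1)$. By \eqref{up} and \eqref{rearly}, both $\int_0^{t_1}r(s)\,ds$ and $n\rho(t_1)$ are $O(n\eta_1^3)=o(n^{1/2})$ on $\mathcal G$. The ratio $\theta/d$ is bounded on $(1,T]$. So \eqref{square} and \eqref{linear} give
\begin{equation*}
n^{-1/2}\Bigl(\int_0^tr(s)\,ds-n\rho(t)\Bigr)
=\frac12\int_1^t\frac{\theta(s)}{d(s)}\,\mathbb G_n(\theta(s),s)\,ds+o_P(1).
\end{equation*}
Substitute $u=\theta(s)$, so that $du=u(1-u)\,ds/d(s)$. We see that the right side converges, jointly with the first coordinate, to $\frac12\int_0^{\theta(t)}W(u)(1-u)^{-1}du$.

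By \eqref{rdef}, $R(t)$ is a unit Poisson process, independent of the backbone process, evaluated at $\int_0^tr(s)\,ds=n\rho(t)+o_P(n)$. Hence $n^{-1/2}\bigl(R(t)-\int_0^tr(s)\,ds\bigr)$ converges to $\widetilde W(\rho(t))$, with $\widetilde W$ independent of $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}{\bf (i)}]
The limit in Theorem~\ref{func} is a continuous centered Gaussian process, so only its covariance at $t=c$ remains to be found. Let $Y=\int_0^\theta W(u)(1-u)^{-1}du$. For $u\le v$ we have $\operatorname{Cov}(W(u),W(v))=u(1-v)$. Using $-\ln(1-\theta)=c\theta$, we get
\begin{align*}
\operatorname{Cov}(W(\theta),Y)&=(1-\theta)\int_0^\theta\frac{u\,du}{1-u}=(c-1)\theta(1-\theta),\\
\operatorname{Var}(Y)&=2\int_0^\theta\frac{u(\theta-u)}{1-u}\,du=\theta(2-\theta)-2c\theta(1-\theta).
\end{align*}
Thus $\operatorname{Var}(Y)/4+\rho(c)=(c-1)\theta^2/4$, and the covariance matrix is $\boldsymbol\Sigma(c)$.
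\end{proof}

\subsection{Converting to a fixed number of clauses}

Pittel~\cite{Pi}, and Pittel and Poole~\cite{PP} for digraphs, showed that letting the number of edges fluctuate adds the term $c\,\boldsymbol\mu'^T\boldsymbol\mu'$, suitably normalized, to a limiting covariance matrix. We need this relation in the opposite direction.

\begin{proof}[Proof of Theorem~\ref{main}{\bf (ii)}]
The order of the first rings is a uniform permutation of the clauses, and we run the discrete process with it. Let $T_m$ be the time at which the $m$th distinct clause rings. It is independent of the permutation, and is a sum of $m$ independent exponential variables of rates $n-O(1)$. So $\zeta_n:=n^{1/2}(T_m-c_n)$ converges in distribution to $\mathcal N(0,c)$.

Repeated rings do not change the accepted formula, and their expected number up to a fixed time is $O(1)$. Thus $N_m=|B_{T_m}|$ and $R_m=R(T_m)+O_P(1)$. The limit in Theorem~\ref{func} is continuous, so the centered and scaled process changes by $o_P(1)$ between the times $c_n$ and $T_m$. Therefore
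\begin{equation*}
\frac{(|B_{c_n}|,R(c_n))-n\boldsymbol\mu(c_n)}{n^{1/2}}
=\frac{(N_m,R_m)-n\boldsymbol\mu(c_n)}{n^{1/2}}-\zeta_n\boldsymbol\mu'(c)+o_P(1).
\end{equation*}
The first two terms on the right are independent. By part {\bf (i)}, the characteristic function of the first of them, at a row vector $\mathbf u$, converges to
\begin{equation*}
\exp\Bigl(-\tfrac12\,\mathbf u\,\boldsymbol\Sigma(c)\,\mathbf u^T
+\tfrac c2\bigl(\mathbf u\cdot\boldsymbol\mu'(c)\bigr)^2\Bigr).
\end{equation*}
L\'evy's continuity theorem completes the proof.
\end{proof}

Taking $T_m$ to be the time of the $m$th ring instead, we get the same result for clauses drawn with replacement, as in the online problem of~\cite{CGHS}.

\subsection{The barely supercritical range}

\begin{proof}[Proof of Theorem~\ref{barely}]
Take $\delta=\min\{\gamma/10,10^{-3}\}$. Fix $x>0$ and let $t=1+x\epsilon$. We claim that $g_t(b_t)=o_P(\epsilon^2)$. If $x\epsilon\le n^{-0.24}$, this follows from Proposition~\ref{early}, because $\Delta/(\epsilon^2n)\lesssim\omega^4(n^{1/3}\epsilon)^{-1/2}\le\omega^{-1}$. If $x\epsilon>n^{-0.24}$, it follows from \eqref{key}.

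By \eqref{invert}, $b_{1+x\epsilon}/\epsilon\to2x$ in probability. As $b_t$ is monotone, the convergence is uniform for bounded $x\ge0$. Together with \eqref{rearly}, this gives
\begin{equation*}
\int_0^{1+x\epsilon}r(s)\,ds=\bigl(x^3/3+o_P(1)\bigr)\epsilon^3n.
\end{equation*}
Since $\epsilon^3n\to\infty$, the same formula holds for $R(1+x\epsilon)$. Finally, $T_m=1+\epsilon+O_P(n^{-1/2})$. So monotonicity, with $x$ close to $1$ on either side, gives the claims for $N_m$ and $R_m$.
\end{proof}

\end{document}
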